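\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Optimal Reward--Queue Trade-offs in General Dynamic Matching Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
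We consider a system in which items of several types arrive at random, wait in queues, and leave in groups called matchings. The objective is a concave utility of the matching rates. Nazari and Stolyar gave a scheme that does not use the arrival rates and, under an interior-point assumption, approaches the optimal utility as the queues are allowed to grow. We determine how large the queues have to be.

The least mean queue length needed to realize given matching rates is, up to constants, an effective resistance. For every utility and every $q$, an explicit algorithm that does not know the arrival law earns at least the utility of every policy with mean queue length $q$, and its own mean queue length is $O(q+1)$. For piecewise linear utilities, a second algorithm keeps regret and queues within a constant factor of the best possible over every horizon. In particular, it has regret $O(\min\{\sqrt t,1/\epsilon\})$ with unknown rates, where $\epsilon$ is the general position gap. The constants do not depend on the arrival law, and the competing policies may know all future arrivals.

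We also remove the interior-point assumption from the convergence theorem of Nazari and Stolyar. Under that assumption, we show that the optimal profit net of holding costs can be attained exactly without knowing the law.
\end{abstract}

\section{Introduction}

We consider a matching system with finitely many item types. Items arrive at random and wait until they are removed by a matching, which is one of finitely many prescribed groups of items. Assemble-to-order production, ride pooling and organ exchange are standard examples. The controller wants short queues and a high utility, which is a concave function of the rates at which the matchings are used. It does not know the arrival rates.

Nazari and Stolyar \cite{NS} control such a system through a virtual one, whose queues may be negative. The virtual system runs EGPD, an extension of the greedy primal-dual algorithm of \cite{St}. Their main theorem states that the fluid trajectories of EGPD converge to the optimal set, provided that the queues can be given a drift with any prescribed signs. As a consequence, the utility loss tends to zero with the step size $\beta$, while the queues grow roughly like $1/\beta$. This does not tell us how long the queues must be for a given utility, when the optimum can be reached with bounded queues, or what can be done over a finite horizon.

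Parts of these questions have since been answered. For graphs and linear rewards, Comte, Mathieu, Varma and Bu\v si\'c \cite{CMVB} identify the optimal vertices that a stable policy can attain. They approach the other vertices within $\delta$ using queues of order $1/\delta$, with policies tailored to the vertex. Mathieu \cite{Ma} and Nguyen and Bu\v si\'c \cite{NB} characterize stabilizability on hypergraphs. Paper \cite{Ma} also shows that coming within $\delta$ of rates with a non-spanning support forces mean queues of order at least $1/\delta$, even for clairvoyant policies.

Finite horizons have been studied for linear rewards under a non-degeneracy condition, measured by the general position gap $\epsilon$. Kerimov, Ashlagi and Gurvich \cite{KAG} show that the optimal all-time regret is of order $1/\epsilon$, apart from trivial cases. The policies of \cite{KAG,Gu,KQYY} attain this order using the rates or an optimal basis. Wei, Xu and Yu \cite{WXY} obtain bounded regret with unknown rates, and the order $1/\epsilon$ with known rates. To our knowledge, the order $1/\epsilon$ has not been obtained with unknown rates. Holding costs are treated in asymptotic regimes in \cite{GW,BM}. Their treatment with unknown rates is posed as a problem at the end of \cite{NS}.

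In this paper we answer the three questions without an interior-point or non-degeneracy assumption. {\em The main results} are Theorems~\ref{th-long} and~\ref{th-finite}. The first gives the whole trade-off between long-term utility and mean queue length, for every concave utility and every arrival law, and an algorithm that attains it. Nothing is lost in utility, and only constants are lost in queue length. The second gives, for piecewise linear utilities, an algorithm whose all-time loss is of the best possible order for each individual law and each horizon.

Two further results complete the picture. Theorem~\ref{th-egpd} proves the main theorem of \cite{NS}, in its general network setting, assuming only feasibility. Theorem~\ref{th-profit} shows that under the assumption of \cite{NS} even the constants can be removed, by a computationally expensive policy, and that without an assumption they cannot.

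We keep the virtual system of \cite{NS} but control it differently. Each arriving batch is committed to matchings, as in \cite{Gu}, except that we allow negative commitments. Each matching then behaves like a single-server queue.

Section~\ref{s-not} fixes notation. Section~\ref{s-model} describes the model, the algorithms and the main results, and Section~\ref{s-proofs} contains their proofs. Section~\ref{s-egpd} treats the general network, and Section~\ref{s-profit} treats holding costs. Section~\ref{s-conc} concludes.

\section{Basic Notation}\label{s-not}

We write $|x|$ for the $\ell_1$ norm, $\|x\|$ for the Euclidean norm, and $\xi^\pm=\max\{\pm\xi,0\}$. For symmetric matrices, $D^\dagger$ is the pseudoinverse and $\preceq$ is the semidefinite order. The letter $K$ denotes constants that may change from line to line; their dependence is stated in each result.

We use Hoffman's bound \cite{Ho}: for each matrix $C$ there is $K$ such that, whenever $\{z:Cz\le e\}$ is non-empty, its distance from any point $z_0$ is at most $K|(Cz_0-e)^+|$.

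The {\em analytic center} \cite{So} of a polytope $\{v\ge0:Cv=a\}$ is its point that maximizes $\sum_j\log v_j$. The sum is over the coordinates that do not vanish identically on the polytope.

\section{Control of the Matching System with Unknown Arrival Rates}\label{s-model}

We first define the physical system and the virtual system that drives it. We then give one algorithm for the long-term problem and one for finite horizons, and discuss their guarantees.

\subsection{The Physical System}

There are $I$ item types and $J$ matchings. Matching $j$ removes a non-zero vector $\mu(j)\in\Z_+^I$ of items, and $M$ is the matrix with columns $\mu(j)$. A batch $\lambda(t)$ arrives in each slot $t=1,2,\ldots$. The batches are i.i.d., with law $p$ on a finite set $\mathcal B\subset\Z_+^I$, mean $\alpha$ and covariance matrix $\Sigma$. Let $B\ge1$ bound $|b|$ on $\mathcal B$, and put $A(t)=\sum_{s\le t}\lambda(s)$.

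After each arrival, any number of matchings may be performed. A {\em policy} is a non-decreasing process $\hat N(t)\in\Z_+^J$, counting the matchings, such that $\hat N(0)=0$ and
\[
\hat Q(t)=A(t)-M\hat N(t)\ge0 .
\]
Unless stated otherwise, a policy may depend on $p$ and on the entire arrival sequence. It is {\em rate-free} if it is non-anticipating and does not depend on $p$. It is {\em stable} if its mean queue length
\[
\bar q=\limsup_{T\to\infty}\frac1T\sum_{t\le T}\E|\hat Q(t)|
\]
is finite. Since $|\hat Q|$ grows by at most $B$ per slot, every policy satisfies
\begin{equation}\label{growth}
\max_{t\le T}|\hat Q(t)|^2\le2B\sum_{t\le T}|\hat Q(t)| .
\end{equation}

The utility $G$ is concave and Lipschitz on $\mathcal X=\{x\in\R^J_+:|x|\le B\}$; the rewards of individual matchings are absorbed into $G$. Let
\[
\F=\{x\ge0:Mx=\alpha\},\qquad G^*=\max_{x\in\F}G(x).
\]
We always assume that $\F\ne\emptyset$. Let $\J^*$ be the set of matchings $j$ such that $x_j>0$ for some $x\in\F$.

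\begin{remark}\label{r-S}
\textbf{Relation to the model of \cite{NS}.} In \cite{NS} a batch becomes available one slot later, and the number of matchings per slot is capped. Policies of that kind are included among ours. It is assumed there that $\alpha-Mx$ can be given any pattern of strict signs by some $x\ge0$. Then $\alpha$ is interior to $M\R_+^J$, which implies
\begin{equation}\label{S}
\J^*=\{1,\ldots,J\}\quad\text{and}\quad\supp p\subset\range M .
\end{equation}
We use \eqref{S} only in Section~\ref{s-profit}.
\end{remark}

\subsection{Control via a Virtual System}

Our two main algorithms produce a {\em target} $Y(t)\in\R^J$, with $Y(0)=0$. The target need not be monotone. The cumulative numbers of virtual matchings, and the drawdowns of the target, are
\[
N_j(t)=\Big\lfloor\max_{s\le t}Y_j(s)\Big\rfloor,\qquad W_j(t)=\max_{s\le t}Y_j(s)-Y_j(t).
\]
A virtual matching is {\em incomplete} until it has been performed physically. In each slot, incomplete matchings are performed, in any order, until none of the remaining ones can be. The next bound is essentially the queue comparison in \cite{NS}.

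\begin{proposition}\label{p-virt}
There is $K$, depending only on $M$, such that
\[
|\hat Q(t)|+|\hat N(t)-Y(t)|\le K\big(1+|W(t)|+|A(t)-MY(t)|\big).
\]
\end{proposition}

\begin{proof}
Let $Q=A-MN$ and $P=N-\hat N\ge0$, so that $\hat Q=Q+MP$. Assign each incomplete matching, of type $j$ say, to an item type $i$ with $\hat Q_i<\mu_i(j)$. If $k\ge1$ matchings are assigned to $i$, they need at least $\hat Q_i+k$ items of type $i$, so $Q_i\le-k$. Hence $|P|\le|Q|$. It remains to note that $|N-Y|\le|W|+J$ and $Q=(A-MY)+M(Y-N)$.
\end{proof}

\subsection{An Algorithm for the Long-Term Utility}

For $x\ge0$ put $D_x=M\diag(x)M^\top$. The {\em resistance} of $x$ is
\[
R(x)=\tr(\Sigma D_x^\dagger)\quad\text{if }\range\Sigma\subset\range D_x,
\]
and $R(x)=\infty$ otherwise. Equivalently, $R(x)=\E\sup_u\,[2u\cdot(\lambda(1)-\alpha)-u^\top D_xu]$. Thus $R$ is convex, lower semicontinuous, non-increasing, and homogeneous of degree $-1$. For $x\in\F$, it is finite if and only if the matchings with $x_j>0$ span a space containing $\supp p$.

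If $x\in\F$ and $R(x)<\infty$, the {\em splitting} associated with $x$ is
\begin{equation}\label{split}
y(b)=x+\diag(x)M^\top D_x^\dagger(b-\alpha),\qquad b\in\supp p .
\end{equation}
Direct computation gives
\begin{equation}\label{splitprop}
My(b)=b,\qquad \E y(\lambda(1))=x,\qquad\sum_{j:\,x_j>0}\frac{\Var y_j(\lambda(1))}{x_j}=R(x),
\end{equation}
and $y_j\equiv0$ when $x_j=0$. The vector $y(b)-x$ is the electrical flow that routes $b-\alpha$ when matching $j$ has conductance $x_j$.

{\em Epoch} $n\ge0$ consists of the slots $2^n<t\le2^{n+1}$. Put $\eta_n=2^{-n/10}$. Let $p^n$ be the empirical law of the first $2^n$ batches, and define $\alpha^n,\Sigma^n,\F^n,R^n,\J^n$ from $p^n$ as $\alpha,\Sigma,\F,R,\J^*$ were defined from $p$.

\begin{algo}\label{a-long}
Fix $r\in(0,\infty]$. At the start of epoch $n$, choose $x^n$ to maximize $G(x)-\eta_nR^n(x)$ subject to
\[
x\in\F^n,\qquad R^n(x)\le r,\qquad R^n(x)<\infty,\qquad x_j\ge\eta_n^2\quad(j\in\J^n).
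\]
Let $y^n$ be the splitting associated with $x^n$ and $p^n$. In each slot of the epoch, {\em credit} every batch $b\in\supp p^n$ that has arrived and has not yet been credited, by setting $Y:=Y+y^n(b)$. If the program is infeasible, credit nothing in this epoch.
\end{algo}

The algorithm is rate-free and solves one convex program per epoch.

\begin{theorem}\label{th-long}
There is a constant $K$, depending only on $M$, such that the following holds for every $G$ and every $p$.

(i) Under any stable policy, every limit point $x$ of $\E\hat N(T)/T$ belongs to $\F$ and satisfies
\[
R(x)\le K(\bar q+B).
\]
(ii) Let $x^\circ\in\F$ and $R(x^\circ)<r$. Under Algorithm~\ref{a-long},
\[
\liminf_{t\to\infty}G(\hat N(t)/t)\ge G(x^\circ)\ \text{ a.s.},\qquad\limsup_{t\to\infty}\E|\hat Q(t)|\le K(1+r).
\]
If $G(x^\circ)=G^*$, the last bound improves to $K(1+R(x^\circ))$.
\end{theorem}

\subsection{An Algorithm for Finite Horizons}

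Now let $G(x)=\min_l(g_l\cdot x+h_l)$, a minimum of finitely many affine functions. After adding a constant, assume that $G\ge0$ on $\mathcal X$. The {\em loss} of a policy at time $t$ is its regret plus its queue length:
\[
\ell(t)=\big[tG^*-t\,\E G(\hat N(t)/t)\big]^++\E|\hat Q(t)| .
\]
By Hoffman's bound there is $\kappa\ge1$, depending only on $M$ and $G$, such that
\begin{equation}\label{penalty}
G(x)\le G^*+(\kappa-1)|\alpha-Mx|\qquad\text{for all }x\ge0 .
\end{equation}
The {\em hindsight program} at time $t$ is the linear program
\begin{equation}\label{LP}
\Phi(t)=\max\big\{\zeta-\kappa|z|:\ Mx+z=A(t),\ \ \zeta+e_l=g_l\cdot x+h_lt\ \ \forall l,\ \ x,z,\zeta,e\ge0\big\}.
\end{equation}
Thus $\Phi(t)$ is the maximum of $tG(x/t)-\kappa|A(t)-Mx|$ over $x\ge0$ with $Mx\le A(t)$. Put
\[
\Delta(t)=tG^*-\E\Phi(t),\qquad\Delta^*(t)=\max_{1\le s\le t}\Delta(s).
\]

\begin{algo}\label{a-finite}
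In slot $t$, let $Y(t)$ be the $x$-part of the analytic center of the set of optimal solutions of \eqref{LP}.
\end{algo}

\begin{theorem}\label{th-finite}
There is a constant $K$, depending only on $M$, $G$ and $B$, such that the following holds for every $p$ and every $t\ge1$.

(i) Every policy has $\ell(t)\ge\Delta(t)/\kappa$.

(ii) Algorithm~\ref{a-finite} has $\ell(t)\le K(1+\Delta^*(t))$.

Consequently, $\max_{s\le t}\ell(s)$ under Algorithm~\ref{a-finite} is at most $K\kappa\,(1+\max_{s\le t}\ell(s))$ under any other policy.
\end{theorem}

\begin{corollary}\label{c-gpg}
Let $G(x)=w\cdot x$, and suppose that every type can be discarded with zero reward. Let $\varphi(a)=\max\{w\cdot x:Mx=a,\ x\ge0\}$. Under Algorithm~\ref{a-finite}, $\ell(t)\le K\sqrt t$. If $\varphi$ is linear on $\{a\ge0:|a-\alpha|\le\epsilon\}$ for some $\epsilon\in(0,1]$, then $\ell(t)\le K/\epsilon$ for all $t$. Here $K$ depends only on $M$, $w$ and $B$.
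\end{corollary}

\begin{proof}
In this case $\Delta(t)=t\varphi(\alpha)-\E\varphi(A(t))$, and $\varphi$ is Lipschitz and homogeneous. So $\Delta(t)\le K\sqrt t$. If $\varphi(a)=y\cdot a$ on the given set, then $y$ is bounded in terms of the Lipschitz constant of $\varphi$, and
\[
y\cdot A(t)-\varphi(A(t))\le K\big(|A(t)-t\alpha|-t\epsilon\big)^+\le K\frac{|A(t)-t\alpha|^2}{4t\epsilon}.
\]
Taking expectations gives $\Delta(t)\le K/\epsilon$.
\end{proof}

\subsection{Discussion}

\textbf{The whole trade-off.} Given $q$, take $r=K(q+B)+1$. By Theorem~\ref{th-long}, Algorithm~\ref{a-long} earns at least $\limsup_T G(\E\hat N(T)/T)$ for every policy with $\bar q\le q$, and its mean queue length is $O(q+B)$. Taking $G(x')=-|x'-x|$ shows that the least mean queue length that realizes the rates $x$ lies between $R(x)/K-B$ and $K(1+R(x))$.

For example, let single items of types 1 and 2 arrive with equal probabilities. They can be matched together, or either can be discarded. Then $\F$ consists of the vectors $(\frac12-\delta,\delta,\delta)$, and $R=1/(2\delta)$. If $G=-\delta^\gamma$ with $\gamma\ge1$, the least utility loss with mean queue length $q$ is of order $q^{-\gamma}$ for large $q$.

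\textbf{Exact optimality.} With $r=\infty$ the algorithm has no parameter. It attains $G^*$ whenever a stable policy exists, because the points with finite resistance are then dense in $\F$. If some stable policy attains $G^*$, the algorithm is also stable, with a mean queue length of the smallest possible order. This happens exactly when the support of some optimal $x$ spans a space containing $\supp p$. The criterion extends those of \cite{CMVB,Ma}.

\textbf{Regret.} The hypothesis of Corollary~\ref{c-gpg} is, up to the choice of norm, the general position gap condition in the dual form of \cite{WXY}. Regret against the hindsight optimum is at most $\ell(t)$, so the corollary matches the lower bound of \cite{KAG} without knowledge of the rates. Theorem~\ref{th-finite} says more, since it also gives the right order for degenerate laws and for laws with rare batches.

\section{Analysis of the Algorithms}\label{s-proofs}

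\subsection{Two Auxiliary Lemmas}

Say that a vector $g$ {\em conforms} to $f$ if $g_jf_j>0$ whenever $g_j\ne0$. The first lemma is a form of the classical bound on scaled pseudoinverses \cite{Ste,To}.

\begin{lemma}\label{l-chi}
For each matrix $C$ there is $\chi$ such that $|f|\le\chi|Cf|$ whenever no non-zero vector of $\ker C$ conforms to $f$. This applies to every $f=\diag(x)C^\top u$ with $x\ge0$.
\end{lemma}

\begin{proof}
The vectors conforming to $f$ form a closed cone that contains $f$ and meets $\ker C$ only at $0$. By compactness, $|g|/|Cg|$ is bounded on this cone, and there are finitely many such cones. If $g\ne0$ conforms to $\diag(x)C^\top u$, then $u\cdot Cg>0$, so $g\notin\ker C$.
\end{proof}

In particular, every splitting satisfies $|y(b)|\le(1+2\chi)B$.

Put $\psi_t(\sigma,\epsilon)=\min\{\sigma\sqrt t,\sigma^2/\epsilon\}$, where $\sigma^2/0=\infty$.

\begin{lemma}\label{l-walk}
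Let $S(k)$ be a random walk from $0$ whose i.i.d.\ steps have mean $0$, variance $\sigma^2$ and absolute value at most $L$. Let $\epsilon\ge0$.

(i) $\E\max_{0\le k\le t}(S(k)-k\epsilon)\le\min\{2\sigma\sqrt t,\ \sigma^2/(2\epsilon)\}$.

(ii) If $a\ge0$ and $\E|S(k)|\le a+k\epsilon$ for $1\le k\le t$, then $\psi_t(\sigma,\epsilon)\le16(a+L)$.
\end{lemma}

\begin{proof}
Part (i) combines Doob's inequality with Kingman's bound \cite{Ki}. For (ii), assume $\sigma>0$. If $k\sigma^2\ge L^2$, then $\E S(k)^4\le4k^2\sigma^4$, and H\"older's inequality gives $\E|S(k)|\ge\sigma\sqrt k/2$. Hence
\[
\sigma\sqrt k\le L+2a+2k\epsilon\qquad(0\le k\le t).
\]
Take $v=\psi_t(\sigma,4\epsilon)$ and $k=\lfloor v^2/\sigma^2\rfloor\le t$. Then $v-\sigma\le L+2a+v/2$, so $v\le4(a+L)$. Finally, $\psi_t(\sigma,\epsilon)\le4v$.
\end{proof}

\subsection{The Lower Bound on Queue Lengths}

\begin{proof}[Proof of Theorem~\ref{th-long}(i)]
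By \eqref{growth}, $\E|\hat Q(T)|=O(\sqrt T)$. Hence $Mx=\alpha$.

Fix $u$ with $\|u\|=1$, and put $h=\sum_jx_j|u\cdot\mu(j)|$. Note that $|u\cdot\alpha|\le h$. Let $S(k)=u\cdot(A(k)-k\alpha)$. For every $t$, $S(k)$ has the same law as
\[
u\cdot\big(\hat Q(t+k)-\hat Q(t)\big)+\sum_j(u\cdot\mu(j))\big(\hat N_j(t+k)-\hat N_j(t)\big)-k\,u\cdot\alpha .
\]
Take expected absolute values and average over $0\le t\le T-k$. The increments of $\hat N_j$ add up to at most $k\hat N_j(T)$. Letting $T\to\infty$ along the sequence that defines $x$, we get
\[
\E|S(k)|\le2\bar q+2kh\qquad\text{for all }k .
\]
Lemma~\ref{l-walk}(ii), with $L=2B$ and $t\to\infty$, gives $u^\top\Sigma u\le64(\bar q+B)h$.

Now let $u$ be an eigenvector of $D_x$ with eigenvalue $\nu\ge0$. The vector $f=\diag(x)M^\top u$ has $|f|=h$ and $Mf=\nu u$. By Lemma~\ref{l-chi}, $h\le\chi\sqrt I\,\nu$. Therefore
\[
u^\top\Sigma u\le64\chi\sqrt I\,(\bar q+B)\,\nu .
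\]
The case $\nu=0$ gives $\range\Sigma\subset\range D_x$. Dividing by $\nu$ and summing over the other vectors of an orthonormal eigenbasis gives $R(x)\le64\chi I^{3/2}(\bar q+B)$.
\end{proof}

\subsection{Optimality of Algorithm~\ref{a-long}}

\begin{proof}[Proof of Theorem~\ref{th-long}(ii)]
All $O(\cdot)$ and $o(\cdot)$ bounds below are deterministic, but may depend on $p$, $G$, $x^\circ$ and $r$. Put $\rho=R(x^\circ)$ if $G(x^\circ)=G^*$, and $\rho=r$ otherwise.

{\em Step 1. Only matchings in $\J^*$ are used.} Fix $x^+\in\F$ that is positive on $\J^*$, and let $\mathcal L$ be the span of $\{\mu(j):j\in\J^*\}$. Since $R(x^\circ)<\infty$, we have $\supp p\subset\mathcal L$, and so $\alpha^n\in\mathcal L$.

Let $x\in\F^n$, and write $Mx=Mv$ with $v$ supported on $\J^*$. For small $\theta>0$, the vector $x^++\theta(x-v)$ belongs to $\F$. Hence $x$ vanishes off $\J^*$. Thus $\J^n\subset\J^*$, and $Y_j\equiv0$ for $j\notin\J^*$.

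{\em Step 2. The splittings are nearly optimal.} Let $E_n$ be the event that $|p^n(b)-p(b)|\le\eta_n^4$ for all $b$. In this step we work on $E_n$, with $n$ large. Then $\supp p^n=\supp p$, $p^n(b)=(1+o(1))p(b)$ and $\Sigma^n\preceq(1+o(1))\Sigma$.

Let $y^\circ$ be the splitting associated with $x^\circ$ and $p$. Put $\theta=\eta_n^2/\min_{j\in\J^*}x_j^+$ and
\[
x'=(1-\theta)x^\circ+\theta x^++\sum_b\big(p^n(b)-p(b)\big)y^\circ(b).
\]
The last sum is $O(\eta_n^4)$ and vanishes wherever $x^\circ$ does. Hence
\[
Mx'=\alpha^n,\qquad x'\ge(1-o(1))x^\circ+\theta x^+,\qquad|x'-x^\circ|=O(\eta_n^2).
\]
It follows that $\J^n=\J^*$, that $R^n(x')\le R(x^\circ)+o(1)<r$, and that $x'$ is feasible in Algorithm~\ref{a-long}. Therefore
\begin{equation}\label{compare}
G(x^n)-\eta_nR^n(x^n)\ge G(x^\circ)-\eta_n\big(R(x^\circ)+o(1)\big).
\end{equation}
Let $m^n=\sum_bp(b)y^n(b)$. Splittings are bounded, so $m^n=x^n+O(\eta_n^4)$. As $x_j^n\ge\eta_n^2$ on $\J^*$, we get $m_j^n=(1+o(1))x^n_j$ there, and $m^n\in\F$. By \eqref{compare},
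\begin{equation}\label{utility}
G(m^n)\ge G(x^\circ)-o(1).
\end{equation}
Also $G(x^n)\le G^*+O(\eta_n^4)$. So \eqref{compare} gives $R^n(x^n)\le R(x^\circ)+o(1)$ when $x^\circ$ is optimal, and in all cases $R^n(x^n)\le\rho+o(1)$. Now apply \eqref{splitprop} to $p^n$ and use $\Var_py^n_j\le(1+o(1))\Var_{p^n}y_j^n$. This yields
\begin{equation}\label{variance}
\sum_{j\in\J^*}\frac{\Var_py_j^n}{m_j^n}\le\rho+o(1).
\end{equation}

{\em Step 3. The utility.} Let $\Omega_k$ be the event that, for all $b$ and all $2^k\le t\le2^{k+1}$, the number of batches equal to $b$ among the first $t$ is within $2^{0.6k}$ of $tp(b)$. Then $\Omega_k\subset E_k$. Put $n_0=\lfloor n/2\rfloor$ and $\Omega^n=\bigcap_{k=n_0}^n\Omega_k$. By Hoeffding's inequality, $1-\P(\Omega^n)=O(4^{-n})$.

Work on $\Omega^n$, with $n$ large. Up to the end of epoch $n_0$ we have $|Y|=O(2^{n/2})$. By then every batch has been credited, and the batches of epochs $n_0+1,\ldots,n$ are credited on arrival. So for $n_0<k\le n$ and $t$ in epoch $k$,
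\begin{equation}\label{path}
MY(t)=A(t),\qquad Y(t)-Y(2^k)=(t-2^k)m^k+O(2^{0.6k}).
\end{equation}
Since $m^k\ge0$, this gives $|W(t)|=O(2^{0.6n})$ for all $t\le2^{n+1}$. By Proposition~\ref{p-virt}, for $t$ in epoch $n$ the vector $\hat N(t)/t$ is within $o(1)$ of a convex combination of $m^{n_0+1},\ldots,m^n$. Concavity, \eqref{utility} and the Borel--Cantelli lemma prove the assertion about utility.

{\em Step 4. The queues.} Assume $\rho<\infty$, and let $j\in\J^*$. On $\Omega^n$, by \eqref{path}, $Y_j$ rises during epoch $n-1$ by at least a constant times $2^n\eta_n^2=2^{0.8n}$. This exceeds $W_j(2^{n-1})$. So for $t$ in epoch $n$, the maximum of $Y_j$ over $[0,t]$ is attained after time $2^{n-1}$. Consequently
\[
W_j(t)\le W_j^{n-1}(2^n)+W_j^n(t),\qquad\text{where}\quad W_j^k(t)=\max_{2^k\le s\le t}\Big(-\sum_{s<s'\le t}y_j^k(\lambda(s'))\Big).
\]
Condition on the first $2^k$ batches, and suppose that $E_k$ holds. The summands are then i.i.d.\ with mean $m_j^k$. Reversing time and using Lemma~\ref{l-walk}(i) and \eqref{variance}, we get
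\[
\E\Big[\sum_{j\in\J^*}W_j^k(t);\,E_k\Big]\le\rho/2+o(1).
\]
Hence $\E[|W(t)|;\Omega^n]\le\rho+o(1)$. On $\Omega^n$ we apply Proposition~\ref{p-virt}, and off $\Omega^n$ we use $|\hat Q(t)|\le Bt$. The result is $\E|\hat Q(t)|\le K(1+\rho)+o(1)$.
\end{proof}

\subsection{Stability of the Analytic Center}

Let $C$ be a real matrix with $d$ columns and $\ker C\cap\R_+^d=\{0\}$. Write the cone $\mathcal C=C\R_+^d$ as $\{a:u\cdot a\ge0\text{ for all }u\in\mathcal U\}$, with $\mathcal U$ finite. For $a\in\mathcal C$, the {\em fiber} $\{v\ge0:Cv=a\}$ is a polytope. Let $v(a)$ be its analytic center. Clearly $v(\theta a)=\theta v(a)$ for $\theta>0$.

The next lemma is the key to Theorem~\ref{th-finite}. A perturbation that is relatively small for every $u$ changes the center by a small factor, and only the excess is charged additively.

\begin{lemma}\label{l-center}
There is $K$, depending only on $C$ and $\mathcal U$, such that for all $a,a'\in\mathcal C$, all $\eta>0$ and all $j$,
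\[
v_j(a')\le(1+5d^2\eta)\,v_j(a)+K\sum_{u\in\mathcal U}\big[\,|u\cdot(a'-a)|-\eta\,u\cdot a\,\big]^+ .
\]
\end{lemma}

\begin{proof}
Write $v=v(a)$ and $v'=v(a')$. Let $P$ and $P'$ be their supports. The fiber of $a$ is supported on $P$, and optimality of $v$ means that
\begin{equation}\label{opt}
\sum_{j\in P}g_j/v_j=0\qquad\text{for every }g\in\ker C\text{ supported on }P .
\end{equation}
So every $\bar v$ in that fiber satisfies
\begin{equation}\label{dom}
\sum_{j\in P}\bar v_j/v_j\le d,\qquad\text{and hence}\qquad\bar v\le d\,v .
\end{equation}

{\em Step 1. The map $v(\cdot)$ is Lipschitz.} Suppose that a non-zero $g\in\ker C$ conforms to $v'-v$. For small $\theta>0$, the vectors $v+\theta g$ and $v'-\theta g$ are non-negative, so they lie in the fibers of $a$ and $a'$. Hence $g$ is supported on $P\cap P'$. By \eqref{opt}, $\sum g_j(1/v_j-1/v_j')=0$, the sum being over the support of $g$. But each term is positive. This contradiction and Lemma~\ref{l-chi} give $|v'-v|\le\chi|a'-a|$.

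{\em Step 2. The case $\eta a\pm(a'-a)\in\mathcal C$.} We show that $v'\le(1+5d^2\eta)v$. Let $v^\pm$ lie in the fibers of $\eta a\pm(a'-a)$. Then $(v'+v^-)/(1+\eta)$ lies in the fiber of $a$, so $v'\le d(1+\eta)v$ by \eqref{dom}. This suffices if $\eta\ge1/(4d)$.

Let $\eta<1/(4d)$. We have just seen that $P'\subset P$. Since $(1-\eta)v+v^+$ lies in the fiber of $a'$, also $P\subset P'$. Put
\[
z=(v^+-v^-)/2,\qquad\bar v=(v^++v^-)/(2\eta).
\]
Then $\bar v$ lies in the fiber of $a$, and $|z_j|\le\eta\bar v_j$. The vector $v'-v-z$ belongs to $\ker C$ and is supported on $P$. Let $\omega=\max_{j\in P}|v_j'-v_j|/v_j'$; we may assume $P\ne\emptyset$. Using \eqref{opt} at $a$ and at $a'$, and then \eqref{dom},
\[
\frac{\omega^2}{1+\omega}\le\sum_{j\in P}\frac{(v_j'-v_j)^2}{v_jv_j'}=\sum_{j\in P}z_j\frac{v_j'-v_j}{v_jv_j'}\le\omega\eta d .
\]
The first inequality keeps only the maximizing term, for which $v_j\le(1+\omega)v_j'$. Thus $\omega\le\frac43\eta d\le\frac13$, and $v'\le v/(1-\omega)\le(1+2d\eta)v$.

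{\em Step 3. The general case.} The polyhedron
\[
\{a''\in\mathcal C:\ |u\cdot(a''-a)|\le\eta\,u\cdot a\ \text{ for all }u\in\mathcal U\}
\]
contains $a$. By Hoffman's bound it contains a point $a''$ whose distance from $a'$ is at most $K$ times the sum in the lemma. Apply Step 2 to $a,a''$ and Step 1 to $a'',a'$.
\end{proof}

\subsection{Optimality of Algorithm~\ref{a-finite}}

\begin{proof}[Proof of Theorem~\ref{th-finite}]
Every policy satisfies $tG(\hat N(t)/t)-\kappa|\hat Q(t)|\le\Phi(t)$. Taking expectations proves (i). We turn to (ii), and write $\Delta^*=\Delta^*(t)$.

{\em Step 1. Reduction to the drawdown.} Let $z(t)=A(t)-MY(t)\ge0$. Then $\Phi(t)=tG(Y(t)/t)-\kappa|z(t)|$. Jensen's inequality and \eqref{penalty} give $\E\Phi(t)\le tG^*-\E|z(t)|$. Hence
\[
\E|z(t)|\le\Delta(t),\qquad t\,\E G(Y(t)/t)\ge tG^*-\Delta(t).
\]
By Proposition~\ref{p-virt} and the Lipschitz property of $G$, it is enough to prove that $\E|W(t)|\le K(1+\Delta^*)$.

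{\em Step 2. Lifting.} Write \eqref{LP} as $\max\{f\cdot v:C_0v=a(t),\ v\in\R^d_+\}$, where $a(t)=(A(t),th)$. Let $\phi(a)$ be its value for the right-hand side $a$. By duality, $\phi(a)=\min_{y\in\mathcal Y}y\cdot a$ for all feasible $a$, where $\mathcal Y$ is a fixed finite set of dual feasible vectors.

Let $C$ be $C_0$ with the row $f^\top$ appended. It satisfies $\ker C\cap\R_+^d=\{0\}$. The optimal set of \eqref{LP} is the fiber of
\[
\tilde a(t)=(a(t),\Phi(t)).
\]
Thus $Y(t)$ is the $x$-part of $v(\tilde a(t))$. Each vector $(y,-1)$ with $y\in\mathcal Y$ is non-negative on $\mathcal C$, and we include these vectors in $\mathcal U$.

Let $\bar a=(\alpha,h)$. By \eqref{penalty}, $\phi(\bar a)=G^*$. Choose $y^*\in\mathcal Y$ with $y^*\cdot\bar a=G^*$, and put
\[
\Gamma(s)=y^*\cdot a(s)-\Phi(s)\ge0,\qquad\Gamma^*=\max_{s\le t}\Gamma(s).
\]
Then $\E\Gamma(s)=\Delta(s)$. For $u\in\mathcal U$ with last coordinate $u_0$, we have
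\begin{equation}\label{decomp}
0\le u\cdot\tilde a(s)=s\epsilon_u+S_u(s)-u_0\Gamma(s).
\end{equation}
Here $\epsilon_u=u\cdot(\bar a,G^*)\ge0$, and $S_u(s)=u\cdot(a(s),y^*\cdot a(s))-s\epsilon_u$ is a centered random walk. Its steps are bounded by $K$; let $\sigma_u^2$ be their variance.

{\em Step 3. The gap $\Delta^*$ controls all these walks.} By \eqref{decomp}, for $k\le t$,
\[
\E|S_u(k)|=2\,\E S_u(k)^-\le2|u_0|\Delta^*+2k\epsilon_u .
\]
Lemma~\ref{l-walk}(ii) gives $\psi_t(\sigma_u,2\epsilon_u)\le K(1+\Delta^*)$. Put $\gamma=1/(5d^2)$. Applying Lemma~\ref{l-walk}(i) to $S_u$ and $-S_u$, we obtain
\begin{equation}\label{maxwalk}
\E\max_{0\le k\le t}\Big(|S_u(k)|-\frac\gamma4k\epsilon_u\Big)\le K(1+\Delta^*).
\end{equation}
Moreover, $\Gamma(k)$ is the maximum of $-S_u(k)-k\epsilon_u$ over the vectors $u=(y,-1)$, $y\in\mathcal Y$. So \eqref{maxwalk} also gives $\E\Gamma^*\le K(1+\Delta^*)$.

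{\em Step 4. The drawdown.} For $1\le s<t$, apply Lemma~\ref{l-center} with
\[
a=\frac st\,\tilde a(t),\qquad a'=\tilde a(s),\qquad\eta=\gamma\,\frac{t-s}s .
\]
By homogeneity, $(1+5d^2\eta)v(a)=v(\tilde a(t))$. Therefore
\[
Y_j(s)-Y_j(t)\le K\sum_{u\in\mathcal U}\Big[\,\Big|u\cdot\tilde a(s)-\frac st\,u\cdot\tilde a(t)\Big|-\gamma\frac{t-s}t\,u\cdot\tilde a(t)\Big]^+ .
\]
By \eqref{decomp}, the expression in square brackets is at most
\[
\Big(|S_u(t)-S_u(s)|-\frac\gamma2(t-s)\epsilon_u\Big)+2\,\frac{t-s}t\Big(|S_u(t)|-\frac\gamma4t\epsilon_u\Big)+K\Gamma^* .
\]
Take positive parts, maximize over $s$, and take expectations. The first term is bounded by \eqref{maxwalk} after time reversal, the second by \eqref{maxwalk} directly, and the third by Step 3. The time $s=0$ contributes nothing, because $Y(t)\ge0$. Hence $\E|W(t)|\le K(1+\Delta^*)$.
\end{proof}

\section{The General Network Model: EGPD under Feasibility}\label{s-egpd}

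The main theorem of \cite{NS} concerns the fluid limits of a general network. We recall the setting. Each of the nodes $n=1,\ldots,N$ is either {\em constrained} or {\em free}. Let $\mathcal D$ be the set of $q\in\R^N$ that are non-negative at the constrained nodes. The rate region $V\subset\R^N$ is a polytope, and $H$ is concave and continuously differentiable on an open convex set $\tilde V\supset V$. The underlying problem is
\begin{equation}\label{net}
\max\{H(v):\ v\in V,\ \ v_n\le0\text{ for constrained }n,\ \ v_n=0\text{ for free }n\}.
\end{equation}
Let $V^*$ be its optimal set. Let $Q^*$ be the optimal set of the dual problem $\min_{q\in\mathcal D}\max_{v\in V}(H(v)-q\cdot v)$.

An {\em EGPD-trajectory} is an absolutely continuous path $(x(t),q(t))\in\tilde V\times\mathcal D$ such that, for almost every $t$,
\[
x'=v-x,\qquad v\in\argmax_{v\in V}\,(\nabla H(x)-q)\cdot v,\qquad q_n'=v_n,
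\]
except that $q_n'=v_n^+$ when $n$ is constrained and $q_n=0$.

The following conclusions are obtained in \cite{NS} assuming that $V$ contains vectors that are strictly negative at the constrained nodes and have any prescribed strict signs at the free nodes. We need only feasibility, which is clearly necessary. The set $Q^*$ may now be unbounded. The Lyapunov function in the proof is that of \cite{St,NS}.

\begin{theorem}\label{th-egpd}
If \eqref{net} is feasible, then every EGPD-trajectory satisfies $x(t)\to V^*$, and $q(t)$ converges to a point of $Q^*$. The convergence to $V^*\times Q^*$ is uniform over compact sets of initial states.
\end{theorem}

\begin{proof}
Fix $v^*\in V^*$ and let $g=\nabla H(v^*)$. All constraints are linear, so Lagrange multipliers exist, and
\[
Q^*=\{y\in\mathcal D:\ y\cdot v^*=0,\ \ (g-y)\cdot(v-v^*)\le0\ \text{ for all }v\in V\}\ne\emptyset .
\]
For $y\in Q^*$ define
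\begin{gather*}
L_y(x)=H(v^*)-H(x)+y\cdot x,\qquad U_y=L_y(x)+\tfrac12\|q-y\|^2,\\
\Psi(x,q)=\max_{v\in V}(\nabla H(x)-q)\cdot(v-v^*)+(-q\cdot v^*).
\end{gather*}
Then $L_y\ge0$ on $V$, and both terms of $\Psi$ are non-negative. Along a trajectory, $(q-y)\cdot q'\le(q-y)\cdot v$. So, by concavity,
\[
U_y'\le-(\nabla H(x)-q)\cdot v+(\nabla H(x)-y)\cdot x\le-\Psi(x,q)-L_y(x).
\]
Fix a compact set of initial states; the constants below are uniform over it. We have $x(t)=e^{-t}x(0)+(1-e^{-t})\bar v(t)$ with $\bar v(t)\in V$. So $x(t)$ stays in a compact subset of $\tilde V$, and $L_y(x(t))\ge-K(1+\|y\|)e^{-t}$. Hence
\begin{equation}\label{mono}
U_y(t)\le U_y(s)+K(1+\|y\|)e^{-s}\qquad(t\ge s).
\end{equation}
Fix $y^0$ in the relative interior of $Q^*$. The last three estimates show that $q(t)$ is bounded and that
\begin{equation}\label{integral}
\int_0^\infty\big(\Psi(x,q)+|L_{y^0}(x)|\big)\,dt\le K .
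\end{equation}

Suppose that $(\bar x,\bar q)\in V\times\mathcal D$ satisfies $\Psi(\bar x,\bar q)=L_{y^0}(\bar x)=0$. Then
\[
H(\bar x)=H(v^*)+y^0\cdot\bar x\ge H(v^*)+g\cdot(\bar x-v^*).
\]
So the tangent plane of $H$ at $v^*$ also touches $H$ at $\bar x$, and $\nabla H(\bar x)=g$. Now $\Psi=0$ means that $\bar q\in Q^*$. The affine function $y\mapsto L_y(\bar x)$ is non-negative on $Q^*$ and vanishes at $y^0$, so it vanishes on $Q^*$. In particular, $L_{\bar q}(\bar x)=0$.

Let $\delta\in(0,1)$. By \eqref{integral} and compactness, there is $T\ge\log(1/\delta)$ such that every trajectory, at some time $s\in[T,2T]$, is within $\delta$ of such a pair $(\bar x,\bar q)$. Then $U_{\bar q}(s)=O(\delta)$. By \eqref{mono}, for all $t\ge s$,
\[
\|q(t)-\bar q\|\le K\sqrt\delta,\qquad L_{\bar q}(x(t))\le K\delta .
\]
As $\delta$ is arbitrary, $q(t)$ converges uniformly, and its limit is in the closed set $Q^*$.

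Finally, $x_n(t)=e^{s-t}x_n(s)+\int_s^te^{\tau-t}v_n(\tau)\,d\tau$. Here $v_n\le q_n'$, with equality if $n$ is free or $\bar q_n>K\sqrt\delta$. Integrate $e^{\tau-t}\,d(q_n-\bar q_n)$ by parts. For $t\ge3T$ this gives $x_n(t)\le O(\sqrt\delta)$ for all $n$, and $|x_n(t)|=O(\sqrt\delta)$ in the cases of equality. Hence $\bar q\cdot x(t)=O(\sqrt\delta)$, and so $H(x(t))\ge H(v^*)-O(\sqrt\delta)$. Also, $x(t)$ violates the constraints of \eqref{net} by $O(\sqrt\delta)$. By compactness, $x(t)\to V^*$ uniformly.
\end{proof}

\section{The Objective Including Holding Costs}\label{s-profit}

We return to the matching system, with a general concave Lipschitz $G$, and ask whether the constants in Theorem~\ref{th-long} can be avoided altogether. Fix a vector $c>0$ of holding costs, and define the profit
\[
\Pi(T)=G(\hat N(T)/T)-\frac1T\sum_{t\le T}c\cdot\hat Q(t).
\]
Let $\Pi^*$ be the supremum of $\liminf_T\E\Pi(T)$ over non-anticipating policies, which may depend on $p$.

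\begin{theorem}\label{th-profit}
(i) There is a rate-free policy with $\liminf_T\E\Pi(T)=\Pi^*$ for every $p$ that satisfies \eqref{S}.

(ii) For some $M$, $G$ and $c$, no rate-free policy attains $\Pi^*$ for all laws that admit a stable policy.
\end{theorem}

The policy in (i) follows the estimation-and-control principle of \cite{Man}. A {\em block rule} of length $n$ is a randomized non-anticipating policy, started from the empty state, together with a stopping time $1\le\tau\le n$. Its score under the law $p$ is
\[
\mathcal S_p=G\Big(\frac{\E\hat N(\tau)}n\Big)-\frac1n\E\sum_{t\le\tau}c\cdot\hat Q(t)-\frac{\sqrt{\log n}}n\,\E\big[|\hat Q(\tau)|^2+n-\tau\big].
\]
Block rules are mixtures of finitely many deterministic rules, so the maximal score is attained.

\begin{algo}\label{a-profit}
Operate in cycles, each starting from the empty state. A cycle that starts in epoch $n\ge2$ runs a block rule of length $n$ that maximizes $\mathcal S_{p^n}$. It then waits until all items present can be matched, and matches them. Earlier cycles use a one-slot block with no matchings.
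\end{algo}

\begin{proof}[Proof of Theorem~\ref{th-profit}(i)]
Constants may depend on $p$. By \eqref{S} there is $x^+\in\F$ with $x^+>0$ and $R(x^+)<\infty$. So $\Pi^*$ is finite by Theorem~\ref{th-long}.

{\em Step 1. Clearing is fast.} The lattice $M\Z^J$ has finite index in $\Z^I\cap\range M$. Modulo this lattice, the content of the system equals the cumulative arrivals. It is therefore a random walk on a finite group, started at $0$, and it hits $0$ from any reachable state in a time with a geometric tail.

Next, a point $Mx$ of $M\Z^J$ belongs to $M\Z^J_+$ if all $x_j$ exceed some constant. Indeed, $M(x-\lfloor x\rfloor)$ is then one of finitely many lattice points, each of which is the image of a bounded integer vector.

After waiting $k$ slots from state $q$, the content is $M\big(kx^++M^\dagger(q+\xi)\big)$, where $M^\dagger$ is the pseudoinverse and $\xi$ is a centered sum of $k$ batches. By Hoeffding's inequality and the two observations above, the waiting time exceeds $2k$ with probability at most $Ke^{-k/K}$, for all $k\ge K(1+|q|)$. So its $m$th moment is $O((1+|q|)^m)$. The expected holding cost during the wait is $O(1+|q|^2)$.

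{\em Step 2. Good block rules exist.} Take a non-anticipating policy with $\liminf\E\Pi(T)\ge\Pi^*-\delta$. It has $\sum_{t\le n}\E|\hat Q(t)|=O(n)$. By \eqref{growth}, $Z=\max_{t\le n}|\hat Q(t)|$ satisfies $\E Z^2=O(n)$. Since $\int_0^\infty\theta^2\,\P(Z>\theta)\,d\theta/\theta=\E Z^2/2$, there is $\theta\in[n^{1/2},n^{2/3}]$ with
\[
\theta^2\,\P(Z>\theta)=O(n/\log n).
\]
There is also $n'\in[n-n^{5/6},n]$ with $\E|\hat Q(n')|=O(n^{1/6})$. Let $\tau$ be the smaller of $n'$ and the first time at which $|\hat Q|>\theta$. Then
\[
\E|\hat Q(\tau)|^2\le(\theta+B)^2\P(Z>\theta)+\theta\,\E|\hat Q(n')|,\qquad\E(n-\tau)\le n^{5/6}+n\,\P(Z>\theta),
\]
and both are $O(n/\log n)$. Moreover, $|\hat N(n)-\hat N(\tau)|\le|\hat Q(\tau)|+B(n-\tau)$. By Jensen's inequality, this block rule has $\mathcal S_p\ge\E\Pi(n)-o(1)$. As $\delta$ is arbitrary, the maximal score is at least $\Pi^*-o(1)$.

{\em Step 3. One cycle.} Let $E_n$ be as in the proof of Theorem~\ref{th-long}(ii). On $E_n$, the laws of $n$ batches under $p$ and $p^n$ differ by $O(n\eta_n^4)$ in total variation. So $|\mathcal S_{p^n}-\mathcal S_p|=O(n^3\eta_n^4)$ for all block rules, and the chosen rule has $\mathcal S_p\ge\Pi^*-o(1)$. Since $G$ is bounded, this forces $\E[|\hat Q(\tau)|^2+n-\tau]=o(n)$.

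Let $T_i,N_i,C_i$ be the length, the matching vector and the holding cost of cycle $i$. Bars denote conditional means at the start of the cycle. By Step 1, clearing adds only $o(n)$ to each mean. So, with $\tilde G(T,N)=TG(N/T)$,
\begin{equation}\label{cycle}
\tilde G(\bar T_i,\bar N_i)-\bar C_i\ge(\Pi^*-o(1))\bar T_i\qquad\text{on }E_n .
\end{equation}
Off $E_n$, the inequality fails by at most $O(n^2)$. At most $2^n$ cycles start in epoch $n$, and $1-\P(E_n)=O(4^{-n})$. So these failures have a finite expected total.

{\em Step 4. Summation.} At most $T$ cycles start by time $T$, and they have $n\le\log_2T$. Their lengths have conditional $m$th moments $O(\log^mT)$, while $|N_i|\le BT_i$ and $C_i=O(T_i^2)$. Hence the martingale sums of $T_i-\bar T_i$, $N_i-\bar N_i$ and $C_i-\bar C_i$ over these cycles have mean square $O(T\log^4T)$. The last, unfinished cycle is negligible, because
\[
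\E\max_iT_i^2\le\Big(\E\sum_iT_i^4\Big)^{1/2}=o(T).
\]
Thus $(T,\hat N(T),\sum_{t\le T}c\cdot\hat Q(t))$ differs from $\sum_i(\bar T_i,\bar N_i,\bar C_i)$ by $o(T)$ in mean. The function $\tilde G$ is Lipschitz and superadditive on $\{N\ge0,\ |N|\le BT\}$. Summing \eqref{cycle} gives $\E\Pi(T)\ge\Pi^*-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-profit}(ii)]
Take the batches $b=(1,1,1,0)$ and $b'=(0,0,0,1)$, and the matchings
\[
\mu(1)=(2,0,1,0),\quad\mu(2)=(0,2,1,0),\quad\mu(3)=b,\quad\mu(4)=b',\quad\mu(5)=(0,1,1,0).
\]
Let $G(x)=\min\{x_1+x_2+2x_4,1\}$ and $c_i=1/2$ for all $i$. At all times, $\hat Q_1+\hat Q_2-2\hat Q_3=\hat N_5$. So once matching 5 has been used, the system is never empty again.

Let $p$ be concentrated on $b$. Using matching 5 in the first slot, and then matchings 1 and 2 alternately, keeps exactly one item in the system. The profit is $1/2$.

Suppose instead that matching 5 is never used. Then $G(\hat N(T)/T)\le1-\hat N_3(T)/T$. The parity of $\hat Q_1$ changes in every slot without matching 3, and $|\hat Q|\ge3$ whenever $\hat Q_1$ is odd. Hence $\sum_{t\le T}|\hat Q(t)|\ge\frac32(T-\hat N_3(T))$, and $\Pi(T)\le1/4$. So a policy that is optimal for $p$ uses matching 5 with positive probability after finitely many batches $b$.

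Now let $p'$ be uniform on $\{b,b'\}$. Matching each batch on arrival gives $\Pi^*=1$. A rate-free policy that is optimal for $p$ also uses matching 5 with positive probability under $p'$. Its profit under $p'$ is therefore less than $1$.
\end{proof}

The same example shows that a rate-free policy cannot always attain the optimal utility with exactly the least mean queue length. Some loss in Theorem~\ref{th-long} is thus unavoidable.

\section{Conclusions}\label{s-conc}

For a fixed set of matchings, not knowing the arrival law costs only constants. This holds for the long-term trade-off between any concave utility and the queue length, which is described by the resistance $R$. It holds over every finite horizon for piecewise linear utilities, where the optimal loss is described by the gap $\Delta^*$. Under the assumption of \cite{NS}, the long-term profit can be attained exactly.

The results have several limitations. The constants involve condition numbers of $M$ and may be large, and Algorithm~\ref{a-profit} is not computationally practical. Our algorithms depend on the elapsed time, so we prove bounds on mean queue lengths rather than positive recurrence. Unlike EGPD, they are not designed to follow changing rates. We have not extended Theorem~\ref{th-finite} to all concave utilities, or Theorem~\ref{th-long} to networks whose inputs depend on the control. These two extensions are natural next problems.

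\end{document}
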